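\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Cone}{\mathcal C}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Tangent Cones under Inverse Mean Curvature Flow]{Tangent Cones under Inverse Mean Curvature Flow:\\ A Proof by Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Hung proved that, under the inverse mean curvature flow of an arbitrary convex hypersurface in Euclidean space or in the sphere, each point stays at rest for an explicit time, during which its tangent cone moves by the same flow. We give a short proof of both theorems in full generality. The curvature estimates and the regularity theory in the original proof are replaced by the maximum principle for the arrival time, which is dilation invariant when the flow starts from a cone.
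\end{abstract}
\maketitle

\section{Introduction}

Smooth hypersurfaces $M_t=F(M,t)$ with mean curvature $H>0$ and outer unit normal $\nu$ move by the \emph{inverse mean curvature flow} (IMCF) when
\[
\partial_tF=H^{-1}\nu .
\]
In Euclidean space, a closed strictly convex solution lives forever and becomes round, by the work of Gerhardt \cite{Ge1} and Urbas \cite{Ur}. In the sphere it reaches an equator in finite time, as shown by Gerhardt \cite{Ge2} and Makowski--Scheuer \cite{MS}. Huisken and Ilmanen \cite{HI} developed a level set theory of the flow and used it to prove the Riemannian Penrose inequality.

Corners do not disappear at once under this flow. For instance, the cone over an expanding circle in $\Sp^2$ is a solution in $\R^3$ whose vertex does not move. Choi and Hung \cite{CH} showed that this is the general picture. They define the flow of any convex hypersurface $\Sigma_0\subset\R^{n+2}$ by approximation from inside. If the tangent cone at a point has link $\Gamma_0\subset\Sp^{n+1}$, then the point remains on the hypersurface exactly until the time $\ln(|\Sp^n|/|\Gamma_0|)$, and meanwhile the link moves by IMCF. They also prove the analogous result for flows in the sphere. These main results, \cite[Theorems 3.2 and 3.3]{CH}, are Theorems \ref{thm-euc} and \ref{thm-sph} below.

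The difficulty is to show that the tangent cone opens as fast as predicted. Choi and Hung first treat a hypersurface which is exactly conical near the point, with smooth link, and prove that rescaled approximating flows converge smoothly. For this they use the local upper bound on $H$ of Daskalopoulos--Huisken \cite{DH}, the lower bound on $H$ which is the main estimate of Choi--Daskalopoulos \cite{CD}, a graph representation, and the regularity theory of fully nonlinear parabolic equations.

Our proof needs none of these. It rests on two observations. First, the tangent cone and the weak flow are both increasing unions, so the two operations commute (Lemma \ref{lem-blowup}). It is therefore enough to flow a cone. Second, the arrival time of the flow from a cone is constant on rays. Its difference with a conical barrier then attains a maximum, although the cone is not compact, and the second derivative test at the maximum gives the missing inclusion (Lemma \ref{lem-inner}). No regularity of the weak flow is required. The only result on the flow that we quote is Theorem \ref{thm-smooth} on closed, smooth, strictly convex solutions, which is already needed to define the weak flows. The area comparisons, including the equality case in Theorem \ref{thm-sph}, come from Crofton's formula.

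Several ingredients are borrowed. The role of scaling, the outer conical barriers, and the expanding ball which releases the vertex are from \cite{CH}. A related comparison of links, for the cone at infinity of a smooth solution, is \cite[Lemma 4.5]{CD}. The arrival time equation, and the idea of reparametrizing time to make a comparison strict, are found in \cite{HI}. The way we pass maximum points to a monotone limit is the usual stability argument for viscosity solutions \cite[Section 6]{CIL}; we write it out in full.

\section{Preliminaries and Definitions}

Throughout, $n\ge1$. We write $|\Gamma|$ for the area of a hypersurface $\Gamma$, and $\Cone X=\{rx:r\ge0,\ x\in X\}$ for the cone over a subset $X$ of a unit sphere.

\begin{definition}
A \emph{body} in Euclidean space is a closed convex set with non-empty interior, possibly unbounded. A \emph{body} in $\Sp^{m+1}$ is a proper subset whose cone is a body in $\R^{m+2}$. A \emph{convex hypersurface} $\Sigma$ is the boundary of a given body $\hat\Sigma$. A body is \emph{regular} if it is compact, its boundary is smooth with positive definite second fundamental form, and, in the spherical case, it lies in an open hemisphere.
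\end{definition}

An open convex set is the interior of its closure. So, for an increasing family of bodies, the interior of the closure of the union is the union of the interiors. This applies to the \emph{tangent cone} of a body $K\subset\R^{n+2}$ at $p\in K$:
\begin{equation}\label{eq-tangent}
T_pK:=\overline{\bigcup_{\lambda>0}\lambda(K-p)},\qquad \inte T_pK=\bigcup_{\lambda>0}\lambda(\inte K-p).
\end{equation}
We have $T_pK=\R^{n+2}$ if and only if $p\in\inte K$. For $p\in\Sigma$ we put $T_p\Sigma:=\partial T_p\hat\Sigma$.

For a convex cone $C\subset\R^{m+2}$, $m\ge0$, let $P(C)$ be the probability that a uniformly distributed two-dimensional linear subspace meets $\inte C$. Crofton's formula (see \cite[Section 6.5]{SW}) states that every body $\hat\Gamma\subset\Sp^{m+1}$ satisfies $|\Gamma|=|\Sp^m|\,P(\Cone\hat\Gamma)$. Thus
\begin{equation}\label{eq-crofton}
T_\Gamma:=\ln|\Sp^m|-\ln|\Gamma|=-\ln P(\Cone\hat\Gamma)\ge0 .
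\end{equation}
In particular, $|\Gamma|$ is monotone under inclusion of bodies and continuous along increasing unions.

\begin{theorem}[\cite{Ur}, \cite{Ge2}, {\cite[Theorem 1.4]{MS}}]\label{thm-smooth}
\leavevmode
\begin{enumerate}
\item If $A\subset\R^{n+2}$ is a regular body, the smooth IMCF from $\partial A$ exists for all $t\ge0$ and bounds regular bodies $A_t$.
\item If $G\subset\Sp^{m+1}$, $m\ge1$, is a regular body, the smooth IMCF from $\partial G$ exists for $0\le t<T_{\partial G}$ and bounds regular bodies $G_t$, whose union is an open hemisphere.
\end{enumerate}
\end{theorem}

The value of the final time in (2) comes from $|\partial G_t|=e^t|\partial G|$. The result in \cite{MS} is stated for $m\ge2$. For $m=1$, run the curve shortening flow from the polar curve of $\partial G$. It stays strictly convex, ends in finite time by comparison with a circle, and hence shrinks to a point \cite{Gr}. Polarity inverts the curvature and turns inward speed into equal outward speed, so the polar curves give (2).

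An \emph{exhaustion} of a body $K$ is a sequence of regular bodies $A^j\subset\inte A^{j+1}$ with union $\inte K$. Exhaustions exist by the standard smoothing of convex sets, applied after a central projection in the spherical case. If $G^j$ exhausts $\hat\Gamma\subset\Sp^{m+1}$, then
\begin{equation}\label{eq-times}
T_{\partial G^j}>T_\Gamma\qquad\text{and}\qquad T_{\partial G^j}\to T_\Gamma
\end{equation}
by \eqref{eq-crofton}. The inequality is strict because $G^j_s\subset\hat\Gamma$, and so $e^s|\partial G^j|\le|\Gamma|$, for small $s>0$.

\begin{definition}[{\cite[Definition 2.5]{CH}}]
Let $A^j$ exhaust $K=\hat\Sigma_0\subset\R^{n+2}$, and let $G^j$ exhaust $\hat\Gamma_0\subset\Sp^{m+1}$. The \emph{weak flows} $\Sigma_t$ and $\Gamma_t$ are the boundaries of
\[
K_t=\hat\Sigma_t:=\overline{\bigcup_jA^j_t}\quad(t\ge0),\qquad\qquad \hat\Gamma_t:=\overline{\bigcup_jG^j_t}\quad(0\le t\le T_{\Gamma_0}).
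\]
\end{definition}

We have added the endpoint $t=T_{\Gamma_0}$, which \eqref{eq-times} allows. Independence of the exhaustion will follow from \eqref{eq-union} and Lemma \ref{lem-cone}.

Our barriers come from regular bodies $G\subset\Sp^{m+1}$, $1\le m\le n$. Put
\begin{equation}\label{eq-barrier}
D_t:=\R^{n-m}\times\Cone G_t\subset\R^{n+2},\qquad 0\le t<T_{\partial G}.
\end{equation}
Away from the edge $E:=\R^{n-m}\times\{0\}$, the hypersurfaces $\partial D_t$ form a smooth IMCF. Indeed, at distance $r$ from $E$, the speed of $\partial G_t$ is multiplied by $r$ and its mean curvature is divided by $r$. We need the avoidance principle in the following form.

\begin{lemma}\label{lem-avoid}
Let $D_t$ be the flow of a regular body in $\R^{n+2}$, or a family \eqref{eq-barrier}. If $A\subset\inte D_0$ is a regular body, then $A_t\subset D_t$ as long as $D_t$ is defined.
\end{lemma}

\begin{proof}
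Fix $0<\theta<1$, and suppose that $A_{\theta t}$ meets $\partial D_t$ for a first time $t>0$. In the case \eqref{eq-barrier}, the contact point is not on $E$; otherwise, dilating $A_{\theta t}$ about it, we would find a half-space in $D_t$. So both hypersurfaces are smooth there. Their mean curvatures satisfy $H_A\ge H_D>0$ by inclusion, and their speeds satisfy $\theta/H_A\ge1/H_D$ because the contact is the first. This is impossible. Now let $\theta\to1$.
\end{proof}

If $A^j$ exhausts $K\subset\R^{n+2}$, every regular body in $\inte K$ lies in some $\inte A^j$. By Lemma \ref{lem-avoid}, the bodies $A^j_t$ increase with $j$ and
\begin{equation}\label{eq-union}
\inte K_t=\bigcup_j\inte A^j_t=\bigcup\,\{\inte A_t:\ A\subset\inte K\text{ is a regular body}\}.
\end{equation}
The smooth flow commutes with translations and dilations, with no change of the time variable. By \eqref{eq-union}, so does the weak flow.

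\section{Evolution of Tangent Cones}

\begin{lemma}\label{lem-blowup}
If $K\subset\R^{n+2}$ is a body and $p\in K$, then $T_p(K_t)=(T_pK)_t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We may take $p=0$. By \eqref{eq-tangent} and compactness, the regular bodies in $\inte T_0K$ are exactly the sets $\lambda A$ with $\lambda>0$ and $A\subset\inte K$ regular. Since $(\lambda A)_t=\lambda A_t$, \eqref{eq-union} gives
\[
\inte\,(T_0K)_t=\bigcup_\lambda\bigcup_A\lambda\inte A_t=\bigcup_\lambda\lambda\inte K_t=\inte T_0(K_t).\qedhere
\]
\end{proof}

The next lemma is the main step. It shows that the families \eqref{eq-barrier} are also barriers from inside.

\begin{lemma}\label{lem-inner}
Let $K=\R^{n-m}\times\Cone\hat\Gamma_0$, where $1\le m\le n$ and $\hat\Gamma_0\subset\Sp^{m+1}$ is a body. Let $G\subset\inte\hat\Gamma_0$ be a regular body, and define $D_t$ by \eqref{eq-barrier}. Then $D_t\subset K_t$ for $0\le t<S:=T_{\partial G}$.
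\end{lemma}

\begin{proof}
Let $A^j$ exhaust $K$. Consider the arrival times
\[
w_j(x):=\min\{t\ge0:x\in A^j_t\},\qquad u(x):=\min\{t\ge0:x\in D_t\}.
\]
Each $w_j$ is finite and continuous on $\R^{n+2}$, since $A^j_t$ moves strictly outward and contains an exponentially growing ball. The function $u$ is continuous on $U:=\bigcup_{t<S}\inte D_t$, which is an open half-space by Theorem \ref{thm-smooth}. Where they are positive, these functions are smooth and solve
\begin{equation}\label{eq-level}
H[f]=|\nabla f|>0,\qquad\text{where}\quad H[f]:=\frac{\operatorname{tr}\big(\nabla^2f|_{(\nabla f)^\perp}\big)}{|\nabla f|},
\end{equation}
because the level sets of $f$ have mean curvature $H[f]$ and speed $1/|\nabla f|$.

The $w_j$ decrease to an upper semicontinuous function $w\ge0$ which vanishes on $\inte K$. By \eqref{eq-union}, $\{w<t\}=\inte K_t$ for $t>0$. Hence $w$, like $K$ and $u$, is invariant under dilations and under translations along $E$. Since $\{u<t\}=\inte D_t$ for $0<t<S$, it suffices to prove $w\le u$ on $U$. We show that, for every $\delta>0$,
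\[
w\le\varphi:=u+\frac{\delta}{S-u}\qquad\text{on }U .
\]

On the open hemisphere $U\cap(\{0\}\times\Sp^{m+1})$, the function $w\le w_1$ is bounded, while $\varphi\to\infty$ at the equator. By invariance and semicontinuity, $w-\varphi$ therefore attains its maximum $M$ over $U$ at some point $x_0$. Suppose that $M>0$. Then $w(x_0)>0$, and so $u(x_0)>0$, because $U\cap D_0\subset\inte K$. Thus $\varphi$ is smooth on a closed ball $B\subset U$ centered at $x_0$. It has the same level sets as $u$ and a longer gradient, so
\begin{equation}\label{eq-strict}
H[\varphi]=H[u]=|\nabla u|<|\nabla\varphi|\qquad\text{at }x_0 .
\end{equation}

Put $\psi:=\varphi+|x-x_0|^4$, and let $x_j$ maximize $w_j-\psi$ over $B$. For $i\le j$,
\begin{equation}\label{eq-chain}
M\le(w_j-\psi)(x_0)\le(w_j-\psi)(x_j)\le(w_i-\psi)(x_j).
\end{equation}
If $y$ is a limit point of $(x_j)$, letting $j\to\infty$ along a subsequence and then $i\to\infty$ gives
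\[
M\le(w-\psi)(y)\le M-|y-x_0|^4 .
\]
Hence $x_j\to x_0$. Also $w_j(x_j)>0$ by \eqref{eq-chain}, so $w_j$ is smooth near $x_j$. For large $j$ we then have $\nabla\psi=\nabla w_j$ and $\nabla^2\psi\ge\nabla^2w_j$ at $x_j$, and \eqref{eq-level} yields
\[
H[\psi]\ge H[w_j]=|\nabla w_j|=|\nabla\psi|\qquad\text{at }x_j .
\]
In the limit, $H[\varphi]\ge|\nabla\varphi|$ at $x_0$. This contradicts \eqref{eq-strict}.
\end{proof}

\begin{lemma}\label{lem-cone}
Let $K=\R^{n-m}\times\Cone\hat\Gamma_0$ be as in Lemma \ref{lem-inner}. Then
\[
K_t=\R^{n-m}\times\Cone\hat\Gamma_t\ne\R^{n+2}\quad\text{for }0\le t\le T_{\Gamma_0},\qquad K_t=\R^{n+2}\quad\text{for }t>T_{\Gamma_0}.
\]
\end{lemma}

\begin{proof}
Let $G^j$ exhaust $\hat\Gamma_0$, let $D^j_t$ be the corresponding families \eqref{eq-barrier}, and let $A^i$ exhaust $K$.

Suppose $t\le T_{\Gamma_0}$. By compactness each $A^i$ lies in some $\inte D^j_0$, and then $A^i_t\subset D^j_t$ by Lemma \ref{lem-avoid}. On the other hand, every $D^j_t$ lies in $K_t$ by Lemma \ref{lem-inner}. So $\inte K_t=\bigcup_j\inte D^j_t$. This set omits the origin, and its closure is $\R^{n-m}\times\Cone\hat\Gamma_t$.

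Suppose $t>T_{\Gamma_0}$. By \eqref{eq-times} we can fix $j$ with $S:=T_{\partial G^j}<t$. By Lemma \ref{lem-inner}, $K_S$ contains $D^j_s$ for all $s<S$, and hence a half-space $\{\langle x,v\rangle>0\}$ with $|v|=1$. The closed ball with center $v$ and radius $r<1$ thus lies in some $\inte A^i_S$. By Lemma \ref{lem-avoid}, $A^i_t$ contains the concentric ball of radius $re^{(t-S)/(n+1)}$. This radius exceeds $1$ for $r$ near $1$, so $0\in\inte K_t$. As $K_t$ is dilation invariant, $K_t=\R^{n+2}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.2]{CH}}]\label{thm-euc}
Let $\Sigma_0\subset\R^{n+2}$ be a convex hypersurface through the origin, compact or not, and let $\Gamma_0=T_0\Sigma_0\cap\Sp^{n+1}$. For $0\le t\le T_{\Gamma_0}$, the weak flows satisfy $0\in\Sigma_t$ and $T_0\Sigma_t=\Cone\Gamma_t$. For $t>T_{\Gamma_0}$, we have $0\in\inte\hat\Sigma_t$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-blowup}, $T_0\hat\Sigma_t=(\Cone\hat\Gamma_0)_t$. By Lemma \ref{lem-cone} with $m=n$, this cone is $\Cone\hat\Gamma_t\neq\R^{n+2}$ for $t\le T_{\Gamma_0}$, and it is $\R^{n+2}$ afterward.
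\end{proof}

We turn to the sphere. Let $\Gamma\subset\Sp^{n+1}$ be a convex hypersurface, $p\in\Gamma$, and $K=\Cone\hat\Gamma$. Then
\[
T_pK=\overline{K+\R p}=\R p\times\Cone\hat\Theta
\]
for a body $\hat\Theta$ in the unit sphere $\Sp^n$ of $p^\perp$. The tangent cone of $\Gamma$ at $p$ is $\Cone\Theta$, and we call $\Theta$ the \emph{link of $\Gamma$ at $p$}.

\begin{theorem}[{\cite[Theorem 3.3]{CH}}]\label{thm-sph}
Let $\Gamma_0\subset\Sp^{n+1}$ be a convex hypersurface with link $\Theta_0$ at $p\in\Gamma_0$.
\begin{enumerate}
\item $T_{\Theta_0}\le T_{\Gamma_0}$. If $\Theta_0$ is not an equator, equality holds exactly when $T_p\Cone\Gamma_0=\Cone\Gamma_0$.
\item $p\in\Gamma_t$ for $0\le t\le T_{\Theta_0}$, and $p\in\inte\hat\Gamma_t$ for $T_{\Theta_0}<t\le T_{\Gamma_0}$.
\item If $T_{\Theta_0}>0$, then for $0\le t\le T_{\Theta_0}$ the link of $\Gamma_t$ at $p$ is the weak flow $\Theta_t$ of $\Theta_0$.
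\end{enumerate}
\end{theorem}

Parts (2) and (3) follow from what we have proved. The equality case in (1) needs one fact from linear algebra.

\begin{lemma}\label{lem-plane}
Let $K=\Cone\hat\Gamma_0$ and $C=T_pK$. If $C\ne K$ and $C$ is not a half-space, then $P(K)<P(C)$.
\end{lemma}

\begin{proof}
Pick $x\in(\inte C)\setminus K$ and a linear function $\ell_0$ with $\ell_0\ge0$ on $K$ and $\ell_0(x)<0$. Then $\ell_0(p)\ne0$, since $x\in\overline{K+\R p}$. As $C$ is neither a half-space nor $\R^{n+2}$, there are two independent linear functions $\ell_1,\ell_2$ which are non-negative on $C$. They are positive at $x$, and they vanish at $p$ because $\pm p\in C$. Hence $\Phi=(\ell_0,\ell_1,\ell_2)$ maps $\R^{n+2}$ onto $\R^3$.

The vector $\Phi(x)$ has entries of both signs, so it is orthogonal to some $a\in(0,\infty)^3$. Choose a two-dimensional subspace $L\ni x$ which $\Phi$ maps isomorphically onto $a^\perp$. Since $\Phi(K)\subset[0,\infty)^3$, we have $L\cap K=\{0\}$, whereas $L$ meets $\inte C$. Both properties persist for subspaces near $L$, and these have positive measure. As $K\subset C$, the lemma follows.
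\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sph}]
Let $K=\Cone\hat\Gamma_0$ and $C=T_pK=\R p\times\Cone\hat\Theta_0$. A two-dimensional subspace meets $\inte C$ exactly when its projection to $p^\perp$ meets the interior of $\Cone\hat\Theta_0$ in $p^\perp$. The projection of a uniformly distributed subspace is almost surely two-dimensional, and it is uniformly distributed by rotation invariance. So \eqref{eq-crofton} gives
\begin{equation}\label{eq-product}
-\ln P(C)=T_{\Theta_0},\qquad -\ln P(K)=T_{\Gamma_0}.
\end{equation}
Now (1) follows from $K\subset C$ and Lemma \ref{lem-plane}.

By Lemma \ref{lem-cone}, $K_t=\Cone\hat\Gamma_t$ for $t\le T_{\Gamma_0}$. By \eqref{eq-product} and Theorem \ref{thm-euc} applied to $K-p$, the point $p$ lies on $\partial K_t$ for $t\le T_{\Theta_0}$ and in $\inte K_t$ afterward. This proves (2).

If $T_{\Theta_0}>0$, then $n\ge2$, since for $n=1$ both $\Theta_0$ and $\Sp^0$ consist of two points. Lemma \ref{lem-blowup} and Lemma \ref{lem-cone} with $m=n-1$ give, for $t\le T_{\Theta_0}$,
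\[
T_p(\Cone\hat\Gamma_t)=T_p(K_t)=C_t=\R p\times\Cone\hat\Theta_t .
\]
This is (3).
\end{proof}

\begin{remark}
In \cite[Corollary 3.9]{CH}, the two theorems are combined with the estimates of \cite{DH,CD} to show that the flow is smooth once all the waiting times have passed. That further deduction does use curvature estimates, and we leave it unchanged.
\end{remark}

\begin{example}[Polyhedra in $\R^3$]
At a vertex of a convex polyhedron, the length of the link is the sum $\alpha$ of the face angles. By Theorem \ref{thm-euc}, the vertex stays on the surface until $t=\ln(2\pi/\alpha)$. This is $\ln2$ for the regular tetrahedron and $\ln(4/3)$ for the cube considered in \cite{CH}. At every other point the link has length $2\pi$, so the surface leaves that point immediately.
\end{example}

\end{document}
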